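\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pidJ}{\pi_{1,\mathrm{dJ}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Non-abelian de Jong fundamental groups]{Abelian varieties have non-abelian de Jong fundamental groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howe proved, using geometric Sen theory and the Lubin--Tate tower, that a non-zero abelian variety over a complete algebraically closed extension of $\mathbb{Q}_p$ has non-abelian de Jong fundamental group. We give a short proof that uses neither. It consists of a degree count, the maximum principle, and an estimate for polynomials, and it applies to every smooth connected projective variety of positive dimension.
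\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a complete algebraically closed extension of $\mathbb{Q}_p$. Every connected finite \'etale cover of an abelian variety over $C$ comes from an isogeny, so it is Galois with abelian group. In \cite{dJ}, de Jong defined a larger class of coverings of an analytic space $X$, allowing infinite degree, and a topological group $\pidJ(X,x)$ that classifies them. Howe \cite[Theorem 1]{Howe} discovered that for a non-zero abelian variety this group is not commutative. We give an elementary proof of his theorem, in the following more general form.

\begin{theorem}\label{thm.main}
Let $X/C$ be a smooth connected projective variety of dimension $n\geq 1$, for instance a non-zero abelian variety, and let $x\in X(C)$. Then the de Jong fundamental group $\pidJ(X,x)$ of its analytification is not abelian.
\end{theorem}

The only earlier proof for abelian varieties that we know is Howe's. He pulls the Lubin--Tate tower back along a generically \'etale map to $\PP^n$, and detects non-commutativity with the geometric Sen morphism of \cite{RC}, whose value on the tower is computed in \cite{DRC}. We keep his idea of mapping to $\PP^n$, but replace the $p$-adic Hodge theory by two observations. First, a finite flat map $X\to\PP^n$ induces a map of fundamental groups with dense image (Lemma \ref{lem.dense}). Second, a covering of $\PP^n$ by the open unit polydisc $D$ cannot be Galois (Lemma \ref{lem.galois}). We prove these in \S\ref{s.prelim} and deduce Theorem \ref{thm.main} in \S\ref{s.proof}.

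It remains to know that some covering $D\to\PP^n$ exists. The Gross--Hopkins period map is one (\cite{GH}, \cite[Proposition 7.2]{dJ}). It is the bottom layer of the tower from which \cite{Howe} starts, and a reader who grants its existence can stop after \S\ref{s.proof}. In \S\ref{s.cover} we construct such a covering by hand, as a limit of polynomial maps. The full proof therefore needs no $p$-divisible groups, period maps, or monodromy computation. Apart from textbook geometry, it uses only the Galois correspondence recalled in \S\ref{ss.galois}.

\begin{remark}
By \cite[Proposition 7.4]{dJ}, the Lubin--Tate tower over $\PP^n$ has monodromy group $\mathrm{SL}_{n+1}(\mathbb{Q}_p)$. We do not use this, but together with Lemma \ref{lem.dense} it shows that the pullback of the tower along a finite surjection $X\to\PP^n$ has dense monodromy. We do not revisit the separate result \cite[Theorem 2]{Howe} on the cardinality of generating sets.
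\end{remark}

\subsection*{Sources of the ideas}
The degree count in Lemma \ref{lem.dense} is a familiar argument for topological and profinite fundamental groups. Our map in \S\ref{s.cover} is an infinite product of matrices involving $p$-power exponents, a shape suggested by the formulas of \cite{GH}. Adding high $p$-th powers to an \'etale map in order to make it finite is a device that goes back to Abhyankar; see Kedlaya \cite{Ked} and, for affinoids, Achinger \cite[Proposition 6.6.1]{Ach}.

\section{Preliminaries}\label{s.prelim}

As in \cite{dJ}, we work with Berkovich spaces over $C$, and we use the same symbol for a variety and its analytification. We normalize $|p|=1/p$ and write $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix. Fix $n\geq1$. The closed and open unit polydiscs with coordinates $x_1,\dots,x_n$ are $B=\{\|x\|\leq 1\}$ and $D=\{\|x\|<1\}$, and $\partial_j=\partial/\partial x_j$.

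\subsection{Coverings and the fundamental group}\label{ss.galois}
A map $Y\to X$ is a \emph{de Jong covering} if $X$ is covered by open sets over each of which $Y$ is a disjoint union of finite \'etale covers. Suppose $X$ is connected, with a geometric point $x$. Then $G=\pidJ(X,x)$ is the automorphism group of the fiber functor $Y\mapsto Y_x$ on coverings. It is a Hausdorff topological group in which the stabilizers of points of the sets $Y_x$ form a basis of open neighborhoods of $1$. We use the following form of the Galois correspondence \cite[Theorems 2.9 and 2.10]{dJ}.
\begin{itemize}
\item The fiber functors at any two geometric points are isomorphic.
\item The functor $Y\mapsto Y_x$ to discrete $G$-sets is fully faithful, connected components correspond to orbits, and $G/U$ comes from a covering for every open subgroup $U$.
\end{itemize}
In particular, a non-empty covering is surjective. A connected covering is \emph{Galois} if its deck transformations act transitively on one geometric fiber, and hence on all of them. If $G$ is abelian, then every connected covering is Galois, because $G$ acts on $G/U$ by automorphisms of $G$-sets.

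\subsection{Finite flat maps to projective space}

\begin{lemma}\label{lem.dense}
Let $f:X\to\PP^n$ be finite and flat, with $X$ connected, and let $x\in X(C)$. Then $f_*:\pidJ(X,x)\to\pidJ(\PP^n,f(x))$ has dense image.
\end{lemma}

\begin{proof}
Let $d=\deg f$, let $G$ be the target of $f_*$, and let $H$ be the closure of the image. If $Y\to\PP^n$ is a connected covering, then $f^*Y\to Y$ is finite flat of degree $d$. Each connected component of $f^*Y$ is finite flat over $Y$ of constant positive degree, so there are at most $d$ components. Thus $H$ has at most $d$ orbits on $G/U$, for every open subgroup $U$.

Since $H$ is closed, finitely many distinct cosets $Hg_j$ give distinct double cosets $Hg_jU$ once $U$ is small enough. Hence $[G:H]\leq d$. So $H$ is open, and $G/H$ corresponds to a connected finite \'etale cover of $\PP^n$. This cover is algebraic by GAGA, and therefore trivial. Thus $H=G$.
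\end{proof}

\subsection{Coverings by the polydisc}

\begin{lemma}\label{lem.galois}
A de Jong covering $\Phi:D\to\PP^n$ is never Galois.
\end{lemma}

\begin{proof}
Choose a non-zero section of $\bigwedge^nT_{\PP^n}=\mathcal{O}(n+1)$. Since $\Phi$ is \'etale, it lifts to a section $u\,\partial_1\wedge\dots\wedge\partial_n$ on $D$, with $u=\sum a_\nu x^\nu\neq0$. The function $u$ has a zero, because the chosen section has one and $\Phi$ is surjective.

A deck transformation $\gamma$ preserves the lift, so $u\circ\gamma=u\cdot\det(d\gamma)$. The components of $\gamma$ are bounded by $1$ on $D$, so they are power series over $\mathcal{O}_C$. Hence $|\det(d\gamma)|\leq1$ and $|u\circ\gamma|\leq|u|$.

As $\Phi$ is open and $\PP^n$ is compact, some polydisc $\{\|x\|\leq r\}$ with $r<1$ maps onto $\PP^n$. If $\Phi$ is Galois, the translates of this polydisc under deck transformations cover $D$. Therefore
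\[ \sup_\nu|a_\nu|=\sup_D|u|=\sup_{\|x\|\leq r}|u(x)|=\max_\nu|a_\nu|r^{|\nu|}. \]
The maximum can then only be attained at $\nu=0$, so $|a_\nu|\leq|a_0|$ for all $\nu$. But then $|u|=|a_0|\neq0$ everywhere on $D$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Noether normalization gives a finite surjection $f:X\to\PP^n$, which is flat because both varieties are smooth. Suppose that $\pidJ(X,x)$ is abelian. By Lemma \ref{lem.dense}, the Hausdorff group $\pidJ(\PP^n,f(x))$ has a dense abelian subgroup, so it is abelian. Then every connected covering of $\PP^n$ is Galois. This contradicts Lemma \ref{lem.galois}, since there is a covering $D\to\PP^n$ by Theorem \ref{thm.cover} below.
\end{proof}

\section{The open polydisc covers projective space}\label{s.cover}

We finish with a direct proof of the following result of Gross--Hopkins and de Jong.

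\begin{theorem}\label{thm.cover}
There is a de Jong covering $\Phi:D\to\PP^n$.
\end{theorem}

For $0\leq i\leq n$, let
\[ U_i=\{[z_0:\dots:z_n]\in\PP^n:\ \|z\|\leq p|z_i|\}. \]
We will find an \'etale map $\Phi$ such that each $\Phi^{-1}(U_i)$ misses a sequence of spheres $\{\|x\|=s\}$ with $s\to1$. These spheres cut $\Phi^{-1}(U_i)$ into compact pieces.

For a column $g=(g_0,\dots,g_n)$ of analytic functions, form the square matrix
\[ J_g=(g,\partial_1g,\dots,\partial_ng). \]
The Jacobian of $(g_j/g_i)_{j\neq i}$ is $\pm g_i^{-n-1}\det J_g$. So wherever $\det J_g\neq0$, the map $[g]=[g_0:\dots:g_n]$ to $\PP^n$ is defined and \'etale. Call $g$ \emph{good} if its entries are polynomials and $|\det J_g|=1$ on $B$. The next lemma produces one sphere at a time.

\begin{lemma}\label{lem.step}
Let $g$ be good, $0\leq i\leq n$, and $r,\varepsilon\in(0,1)$. There are a good $h$ and a radius $s\in(r,1)$ such that
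\begin{enumerate}
\item[(a)] $\|h(x)-g(x)\|\leq\varepsilon\|g(x)\|$ whenever $\|x\|\leq r$;
\item[(b)] $[h](x)\notin U_i$ whenever $\|x\|=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Permuting entries, we may assume $i=0$. Let $M\geq1$ bound the coefficients of $g$. On $B$ we have $\|J_g\|\leq M$, and $\|J_g^{-1}\|\leq M^n$ by Cramer's rule. Choose $\delta\in|C^\times|$ and $c\in C$ with
\[ \delta<M^{-n-1},\qquad |c|=p^2\delta^{-2}. \]
For a power $q$ of $p$, write $x^q=(x_1^q,\dots,x_n^q)$ and set
\[ h=(g_0,\ g_1+cx_1^qg_0,\ \dots,\ g_n+cx_n^qg_0). \]

\smallskip\noindent\emph{Choice of $q$.}
We have $h=Eg$ for a unipotent matrix $E$ with $\|E\|\leq|c|$ and $\|\partial_jE\|\leq|qc|$ on $B$. Hence $\|J_h-EJ_g\|\leq|qc|M$, and so
\[ |\det J_h-\det J_g|\leq|q|\,(|c|M)^{n+1}\quad\text{on } B. \]
Also $\|h(x)-g(x)\|\leq|c|r^q\|g(x)\|$ for $\|x\|\leq r$. Thus, for all large $q$, the column $h$ is good and (a) holds. For $a,b\in\mathcal{O}_C$ with $|a-b|\leq\delta$, the binomial theorem gives $|a^p-b^p|\leq\max(1/p,\delta)\,|a-b|$. Iterating this, we may fix $q$ so large that also
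\begin{equation}\label{eq.flat}
\|cx^q-cy^q\|\leq1\quad\text{for all }x,y\in B(C)\text{ with }\|y-x\|\leq\delta.
\end{equation}

\smallskip\noindent\emph{Choice of $s$.}
The set $K=\{x\in B:[h](x)\in U_0\}$ is a rational subdomain of $B$, so it has finitely many connected components. If $K$ meets a sphere with center in $B(C)$ and radius in $|C^\times|$, then it does so in a $C$-point, because the intersection is a finite union of strictly affinoid domains. On $K$ we have $g_0\neq0$, and $\varphi=(g_1/g_0,\dots,g_n/g_0)$ satisfies
\begin{equation}\label{eq.K}
\|\varphi(x)+cx^q\|\leq p.
\end{equation}

Let $x\in K(C)$ with $\|x\|\geq p^{-1/q}$, so that $\|cx^q\|\geq p\delta^{-2}>p$. We claim that
\begin{equation}\label{eq.claim}
y\in K(C),\ \|y-x\|\leq\delta\quad\Longrightarrow\quad\|y\|=\|x\|\ \text{ and }\ \|y-x\|<\delta.
\end{equation}
Indeed, \eqref{eq.flat} gives $\|cy^q\|=\|cx^q\|$, so $\|y\|=\|x\|$. Now \eqref{eq.flat} and \eqref{eq.K} give
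\[ \|\varphi(y)\|\geq p\delta^{-2},\qquad\|\varphi(y)-\varphi(x)\|\leq p. \]
The first inequality forces $|g_0(y)|\leq M\delta^2/p$. Putting $\lambda=g_0(y)/g_0(x)$, we get
\[ \|g(y)-\lambda g(x)\|=|g_0(y)|\,\|\varphi(y)-\varphi(x)\|\leq M\delta^2. \]
The Taylor coefficients of $g$ at $x$ are bounded by $M$, so $g(y)$ is also within $M\delta^2$ of $g(x)+\sum_j(y_j-x_j)\partial_jg(x)$. Subtracting,
\[ \left\|J_g(x)\begin{pmatrix}1-\lambda\\ y-x\end{pmatrix}\right\|\leq M\delta^2. \]
Hence $\|y-x\|\leq M^{n+1}\delta^2<\delta$, which proves \eqref{eq.claim}.

By \eqref{eq.claim}, $K$ misses the sphere of radius $\delta$ about $x$. The connected component of $x$ in $K$ therefore lies in $\{y:\|y-x\|<\delta\}$, and all of its $C$-points have norm $\|x\|$. Since there are finitely many components, only finitely many numbers in $[p^{-1/q},1]$ are norms of points of $K(C)$. Any other $s\in|C^\times|$ with $\max(r,p^{-1/q})<s<1$ satisfies (b).
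\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cover}]
Start with the good column $g^{(0)}=(1,x_1,\dots,x_n)$ and $s_0=0$. For $k\geq1$, obtain $g^{(k)}$ and $s_k$ by applying Lemma \ref{lem.step} to $g^{(k-1)}$ with
\[ i\equiv k \pmod{n+1},\qquad r=(1+s_{k-1})/2,\qquad\varepsilon=p^{-k}. \]
The $s_k$ increase to $1$. By (a), for $\|x\|\leq s_k$ the norm $\|g^{(l)}(x)\|$ is independent of $l\geq k$, and the $g^{(l)}$ converge uniformly on this polydisc. Their limit $g$ is analytic on $D$, and for $k\geq1$,
\begin{equation}\label{eq.limit}
\|g(x)-g^{(k)}(x)\|<\|g^{(k)}(x)\|/p\quad\text{whenever }\|x\|\leq s_k.
\end{equation}
The derivatives converge too, so $|\det J_g|=1$ on $D$ and $\Phi=[g]:D\to\PP^n$ is \'etale.

Fix $i$. If $k\geq 1$ and $k\equiv i \pmod{n+1}$, then (b) says that $|g^{(k)}_i|<\|g^{(k)}\|/p$ on $\{\|x\|=s_k\}$. By \eqref{eq.limit}, the same inequality holds for $g$. So $\Phi^{-1}(U_i)$ misses spheres about $0$ of radii $t_1<t_2<\cdots$ tending to $1$. Put $t_0=0$, and let $V_i\subset U_i$ be the open set $\{\|z\|<p|z_i|\}$. Then $\Phi^{-1}(V_i)$ is the disjoint union of the open sets
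\[ Y_m=\Phi^{-1}(V_i)\cap\{t_{m-1}\leq\|x\|\leq t_m\},\qquad m\geq1. \]
The shells $\{t_{m-1}\leq\|x\|\leq t_m\}$ are compact, so each $Y_m\to V_i$ is topologically proper. It is also \'etale, hence finite locally on source and target \cite[\S\S3.1, 3.3]{Ber}, and these two properties make it finite \'etale. The $V_i$ cover $\PP^n$, so $\Phi$ is a de Jong covering.
\end{proof}

\end{document}
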